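# Giant number fluctuations for self-propelled particles with nematic alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider self-propelled particles with noisy nematic alignment, started from the ordered state. We prove that the number of particles in a window of size $\ell$ is asymptotically Gaussian, with variance of order $\ell^{d+2}$ instead of $\ell^d$. These are the giant number fluctuations predicted by Ramaswamy, Simha and Toner. The result concerns the particle system itself. It is uniform in the volume, and it covers windows and times as large as any power of the (large) density. It assumes linear stability of the ordered state, which we prove at every noise level for slow particles and at every speed for strong noise. The main step shows that, because of rotational symmetry, the corrections to mean field of every order grow at most like a power of the logarithm of time.

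## 1. Introduction

Self-propelled particles which align with their neighbours form ordered phases that have no equilibrium counterpart. The reference example is the Vicsek model [1]. For elongated agents, such as bacteria or vibrated rods, the alignment is nematic: a particle adopts the axis of its neighbours but may travel either way along it.

The best known prediction on the nematic phase is due to Ramaswamy, Simha and Toner [2]. A distortion of the mean direction drives a particle current, so the density inherits the large fluctuations of the direction. A region containing $\mathcal N$ particles on average should then show fluctuations of order $\mathcal N^{1/2+1/d}$ rather than $\mathcal N^{1/2}$. Anomalously large fluctuations have been seen in simulations [3, 4] and in experiments [5, 6]. The prediction rests on linearized phenomenological equations with an added noise. The validity of the linearization is a real issue, since in two dimensions infinitely many nonlinear terms are marginal [7].

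Mathematical work on these systems has mostly addressed deterministic limits. For polar alignment, a mean-field limit is proved in [8], and the hydrodynamic model of [9] is justified from the kinetic equation in [10]. For nematic alignment, Degond and Merino-Aceituno [11] formally derived a cross-diffusion system for the density and the mean direction. In all these works the number of neighbours is sent to infinity first, which removes the fluctuations. Fluctuating hydrodynamic equations have been obtained formally, for instance in [12].

Here we prove the prediction of [2] for the particle model of [11]. Let $n$ be the density, the interaction radius being one. For any exponent $\beta$ and for large $n$, we determine the fluctuations up to time $n^\beta$, uniformly in the volume. They are those of the linearized cross-diffusion system driven by an explicit white noise. We also show that, on these scales, the fluctuations of the mean direction are bounded if $d\ge3$ and logarithmic if $d=2$. To our knowledge, neither statement had been proved for a system of nematically aligning particles.

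The closest rigorous results are the expansions around mean field of [13], their uniform-in-time versions [14, 15], and the long-time analysis of mean-field rotators in [16]. The long-time results among them use exponential relaxation, up to finitely many neutral modes. In our setting there is a continuum of slow modes and no spectral gap. A direct estimate of the corrections to mean field then gives powers of $t/n$, which is useless at $t=n^\beta$.

We prove that at each order these powers of $t$ cancel, leaving only logarithms. As in [13, 14], we expand the backward Kolmogorov equation on functionals of the empirical measure. We estimate its cumulants by induction on the order, and control the dangerous local terms by a Ward identity. This scheme is borrowed from perturbative renormalization [17], which was applied to cumulants of stochastic PDEs in [18]. The sum over time scales is organized as in the sewing lemma [19].

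Section 2 describes the model, and Section 3 states and discusses the results. They are proved in Section 4. Section 5 lists what remains open, and the Appendix verifies the stability assumption.

## 2. Modelling framework

### 2.1. Individual based model

Let $d\ge2$, let $\mathbb S$ be the unit sphere of $\mathbb R^d$, and let $Z=\mathbb R^d\times\mathbb S$. Fix a speed $v>0$ and an alignment strength $\kappa>0$. Fix also a smooth radial kernel $K\ge0$ of integral one, supported in the unit ball.

We place $N$ particles in the torus $(\mathbb R/L\mathbb Z)^d$ and set $n=N/L^d$. Their empirical measure
$$\mu_t=\frac1n\sum_{i=1}^N\delta_{(X^i_t,\omega^i_t)}$$
is extended periodically to $Z$. The mean direction $u(t,x)$ is a leading unit eigenvector of $Q[\mu_t](x)$, where
$$Q[\mu](x)=\int_Z K(x-y)\Big(\omega\otimes\omega-\frac1d\mathrm{Id}\Big)\mu(dy\,d\omega).$$
We set $u=0$ when the leading eigenvalue is multiple. The dynamics is
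$$dX^i=v\,\omega^i dt,\qquad d\omega^i=b[\mu_t](X^i,\omega^i)\,dt+\sqrt2\,P_{(\omega^i)^\perp}\circ dB^i,\qquad b[\mu]=\frac\kappa2\nabla_\omega(\omega\cdot u)^2. \tag{2.1}$$
This is the model of [11] in units where the sensing radius $R$ and the diffusivity $D$ equal one, so that $\kappa=\nu/D$ and $v=1/(RD)$. The drift is bounded, so Girsanov's theorem gives existence and uniqueness in law.

Let $M(\omega)$ be the probability density proportional to $\exp(\kappa\omega_d^2/2)$. **Initially the particles are independent, with law $L^{-d}M(\omega)\,dx\,d\omega$.** The law of the process is then invariant under translations. We also write $M$ for the measure $M\,dx\,d\omega$ on $Z$, and $\langle\cdot,\cdot\rangle$ for the pairing with test functions.

### 2.2. Linearization at the ordered state

On $\mathbb S$, set
$$(f,g)=\int f\bar gM\,d\omega,\qquad A=-M^{-1}\nabla_\omega\cdot(M\nabla_\omega).$$
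The operator $A$ is self-adjoint, nonnegative, and invertible on functions of zero mean. Throughout, $\alpha$ runs over $\{1,\dots,d-1\}$. Define
$$h_0=\psi_0=1,\qquad h_\alpha=\kappa\,\omega_\alpha\omega_d,\qquad \psi_\alpha=\frac{A^{-1}h_\alpha}{(A^{-1}h_\alpha,h_\alpha)} .$$
The functions $Mh_j$ span the tangent space to the manifold of equilibria. The $\psi_j$ are the generalized collision invariants of [9, 11]. By the reflection symmetries, $(\psi_i,h_j)=\delta_{ij}$. Let $\Pi$ be the orthogonal projection onto the span of the $h_\alpha$.

The matrix $Q[M]$ is diagonal. Integrating the derivative of $\omega_\alpha\omega_dM$ along $\omega_\alpha\partial_{\omega_d}-\omega_d\partial_{\omega_\alpha}$ gives
$$Q[M]_{dd}-Q[M]_{\alpha\alpha}=(h_\alpha,h_\alpha)/\kappa>0.$$
So $u$, with the sign $u_d>0$, is analytic in $Q$ near $Q[M]$, and
$$u(x)=e_d+\sum_\alpha\frac{\langle\mu-M,K(x-\cdot)h_\alpha\rangle}{(h_\alpha,h_\alpha)}\,e_\alpha+O\big(|Q[\mu-M](x)|^2\big). \tag{2.2}$$

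The measure $M$ is stationary for the kinetic equation $\partial_tf+v\omega\cdot\nabla_xf=\nabla_\omega\cdot(\nabla_\omega f-b[f]f)$. By (2.2), the linearized equation acts on test functions through
$$\mathcal L\varphi=v\omega\cdot\nabla_x\varphi-A\varphi+K*\Pi A\varphi .$$
Its Fourier symbol is $\mathcal L_k=ivk\cdot\omega-A+\hat K(k)\Pi A$. We write $S_t=e^{t\mathcal L}$.

## 3. The main result: macroscopic fluctuations

### 3.1. The fluctuating macroscopic equations

Let $c_K=\frac1{2d}\int|x|^2K$ and $\sigma^2=2(A\psi_1,\psi_1)$. For $0\le i,j\le d-1$, let
$$\mathcal D_{ij}(k)=v^2\big((k\cdot\omega)\psi_i,\,A^{-1}((k\cdot\omega)h_j)\big)+c_K|k|^2(A\psi_i,h_j). \tag{3.1}$$
The first term is what the Hilbert expansion of [11] gives at the linear level. The second comes from the finite sensing radius, and is absent from [11], where the interaction is localized first.

The density fluctuation $y_0$ and the direction fluctuations $y_\alpha$ will be described by
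$$\partial_ty+\mathcal D(-i\nabla)y=\sigma\,(0,\dot w_1,\dots,\dot w_{d-1}),\qquad y(0)=0, \tag{3.2}$$
where the $\dot w_\alpha$ are independent space-time white noises. Given a test function $\varphi$ on $Z$, let $f_j(x)=(\varphi(x,\cdot),h_j)$. Then $\langle M\sum_jy_j(t)h_j,\varphi\rangle$ is a centred Gaussian variable with variance
$$\mathcal V_t(\varphi)=\frac{\sigma^2}{(2\pi)^d}\int_0^t\!\!\int_{\mathbb R^d}\sum_\alpha\Big|\sum_j\hat f_j(k)\big(e^{-t'\mathcal D(k)}\big)_{j\alpha}\Big|^2dk\,dt' .$$
The structure factor of $y_j$ is
$$\Sigma^j_t(k)=\sigma^2\int_0^t\sum_\alpha\big|(e^{-t'\mathcal D(k)})_{j\alpha}\big|^2dt'.$$

We assume that the ordered state is linearly stable:

**(S)** For every $k\ne0$, the spectra of $\mathcal L_k$ and of $-\mathcal D(k)$ lie in $\{\operatorname{Re}z<0\}$.

**Proposition 3.1 (Linear stability).** *Let $d$ and $K$ be arbitrary.*

(i) *For every $\kappa>0$, (S) holds if $v$ is small enough.*

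(ii) *For every $v>0$, (S) holds if $\kappa$ is small enough.*

The proof is in the Appendix.

### 3.2. Statement of the main result

In the three statements below we assume (S), we fix an arbitrary $\beta\ge1$, and we suppose that
$$n\ge n_0,\qquad L\ge n^\beta,\qquad 0\le t\le n^\beta. \tag{3.3}$$
The constants $n_0,s,C,c$ depend on $d,K,\kappa,v,\beta$ (and on $g$ in Corollary 3.3). They do not depend on $n,L,t,\ell$. We write $d_2$ for the quadratic Wasserstein distance between laws.

**Theorem 3.2 (Gaussian fluctuations on all polynomial scales).** *Let $\ell\ge1$, and let $\varphi$ be a real smooth function on $Z$ with $\|\varphi\|_{C^s}\le1$. Suppose that its support in $x$ lies in $\{|x|\le2n^{\beta/2}\}$ and is covered by at most $\ell^d$ unit cubes. Then*
$$d_2\Big(\sqrt n\big(\langle\mu_t,\varphi\rangle-\mathbb E\langle\mu_t,\varphi\rangle\big),\ \mathrm N(0,\mathcal V_t(\varphi))\Big)\le C\,\ell^{\frac d2+1}\big(\ell^{-1}+n^{-1/7}\big).$$

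**Corollary 3.3 (Giant number fluctuations).** *Let $g$ be smooth, supported in the unit ball, with $\int g=1$. For $1\le\ell\le n^{\beta/2}$, let $\mathcal N=\sum_ig(X^i_t/\ell)$, positions being taken in $[-L/2,L/2)^d$. Then $\mathbb E\mathcal N=n\ell^d$ and*
$$\bigg|\Big(\frac{\operatorname{Var}\mathcal N}{n\,\ell^{d+2}}\Big)^{1/2}-I_g(t/\ell^2)^{1/2}\bigg|\le C(\ell^{-1}+n^{-1/7}),\qquad I_g(T)=\int|\hat g|^2\,\Sigma_T^0\,\frac{dk}{(2\pi)^d}. \tag{3.4}$$
*The function $I_g$ is positive and increasing on $(0,\infty)$. As $T\to\infty$, it has a finite limit if $d\ge3$, and it equals $c_0\log T+O(1)$ with $c_0>0$ if $d=2$. Writing $k=(k_\perp,k_d)$, we have*
$$\Sigma^0_\infty(k)\asymp\frac{k_d^2\,|k_\perp|^2}{|k|^6}. \tag{3.5}$$
*If $d\le3$ and $\ell\ge n^2$, then (3.4) also holds for the indicator function $g$ of $[-\frac12,\frac12]^d$.*

**Corollary 3.4 (Orientational order).** *With probability at least $1-e^{-n^c}$, we have $|u(t,x)-e_d|\le Cn^{-1/3}$ for all $t\le n^\beta$ and $|x|\le n^{\beta/2}$. Moreover, for $2\le|x|\le\sqrt t$,*
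$$\Big(n\,\mathbb E\big[1-(u(t,x)\cdot u(t,0))^2\big]\Big)^{1/2}=\begin{cases}O(1),&d\ge3,\\ (c_1\log|x|)^{1/2}+O(1),&d=2,\end{cases}$$
*where $c_1=\frac1{2\pi^2}\int_{|k|=1}\Sigma^1_\infty>0$.*

### 3.3. Comments on the results

Take $t=\ell^2$. At a fixed large density, (3.4) gives
$$(\operatorname{Var}\mathcal N)^{1/2}\asymp n^{-1/d}\,(\mathbb E\mathcal N)^{\frac12+\frac1d}\qquad\text{for }C\le\ell\le n^{\beta/2}.$$
This is the law of [2], and (3.5) is the anisotropy predicted by the linear theory. The initial variance is only $O(n\ell^d)$, so the effect is produced by the dynamics.

There is no upper bound on $L$, so the volume may be sent to infinity at fixed density. The number of neighbours of a particle may be an arbitrarily small power of the number of particles in the window.

In dimension two, [7] predicts a correction to the exponent proportional to the noise strength in the direction equation. Here that strength is of order $1/n$. Such a correction is invisible at polynomial scales, so there is no conflict.

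## 4. Proof of the main result

We write $X\lesssim Y$ for $X\le CY$. We write $X\preceq Y$ for $X\le C(\log\langle T\rangle)^CY$, where $\langle T\rangle=2+T$ and $T$ is the largest time involved. From Section 4.4 on, $T=n^\beta$.

### 4.1. Preliminaries: operators at the diffusive scale

Let $\mathcal S_p$ be the Schwartz space on $Z^p$, and let $H^s_p$ be the $p$-th Hilbert tensor power of $H^s(Z)$. For $p=0$ both are the scalars. Fix $0\le\theta\in C_c^\infty((-1,1)^d)$ whose translates $\theta_a$, $a\in\mathbb Z^d$, satisfy $\sum_a\theta_a^2=1$. For $a\in(\mathbb Z^d)^p$, set $\theta_a=\bigotimes_i\theta_{a_i}$.

An *$(m,p)$-operator*, with $m\ge1$ and $p\ge0$, is a continuous linear map $\mathcal S_m\to\mathcal S_p$ which commutes with simultaneous translations of all positions. For $a\in(\mathbb Z^d)^m$ and $b\in(\mathbb Z^d)^p$, put
$$\varpi_t(a,b)=1+\langle t\rangle^{-1/2}\operatorname{diam}\{a_1,\dots,a_m,b_1,\dots,b_p\}.$$

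**Definition.** Let $w\ge0$ be an integer, let $(R_t)$ be a family of $(m,p)$-operators, and put
$$R_t(a;b)=\|\theta_bR_t\theta_a\|_{H^{s+w}_m\to H^s_p}.$$
The family is *of class $w$* if, for all integers $s\ge2d$ and $r\ge0$,
$$\sup_{a,\,i,\,c}\ \sum_{b:\,b_i=c}\varpi_t(a,b)^rR_t(a;b)\preceq\langle t\rangle^{-d/2}\quad(p\ge1),\qquad \sup_a\varpi_t(a)^rR_t(a)\preceq1\quad(p=0). \tag{4.1}$$
We refer to (4.1) as the bounds *at scale $t$*.

Using (4.1) with $r+d+1$ and summing over $c$ gives
$$\sup_a\sum_b\varpi_t(a,b)^rR_t(a;b)\preceq1. \tag{4.2}$$

A *connected composition* is an operator $(\bigotimes_jR'_j)\circ\pi\circ(\bigotimes_iR_i)$ of the following kind. The map $\pi$ permutes the intermediate variables, and the bipartite graph having the factors as vertices and these variables as edges is connected.

**Lemma 4.1 (Composition).** *A connected composition of families of classes $w_1,w_2,\dots$ is of class $\sum w_i$.*

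*Proof.* Insert $\sum_c\theta_c^2=1$ in the intermediate variables. Operator norms are multiplicative under Hilbert tensor products. By connectedness, $\varpi_t(a,b)$ is at most the product of the weights of the factors. Sum over $b$, using (4.1) for the factor which carries the fixed index, if any, and (4.2) for the others. Then sum over $c$ using (4.2). ∎

On $\mathbb Z^d$, let
$$g_t(a)=\langle t\rangle^{-d/2}\big(1+|a|/\langle t\rangle^{1/2}\big)^{-d-1}.$$
Since $\|g_t\|_1\lesssim1$, a convolution $g_{t_1}*\dots*g_{t_j}$ is bounded by $C\langle t_1+\dots+t_j\rangle^{-d/2}$.

**Lemma 4.2 (Change of scale).** *Let $(R_t)$ be an $(m,p)$-family of class $w$, and let $(\Gamma_t)$ be a $(1,1)$-family of class $0$. Then $\Gamma_{t_2}^{\otimes p}R_t\Gamma_{t_1}^{\otimes m}$ satisfies the bounds of class $w$ at scale $t+t_1+t_2$, with the additional factor*
$$\big(\langle t\rangle/\langle t+t_1\rangle\big)^{d(m-1)/2}.$$
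*The $m+p$ copies of $\Gamma$ may be different families.*

*Proof.* The weight at the total scale is at most the product of the weights of the factors at their own scales, so it can be absorbed into them. Let $c$ and $c'$ be the cell indices on the two sides of $R_t$. Fix $b_1$, say, and sum over $b_j$ and $c'_j$ for $j\ge2$. By (4.1), the result is
$$\preceq\sum_{c,\,c_1'}g_{t_1}(a_1-c_1)\,g_t(c_1-c_1')\,g_{t_2}(c_1'-b_1)\prod_{i=2}^m g_{t_1}(a_i-c_i)\,\langle t\rangle^{d/2}g_t(c_i-c_1).$$
Each sum over $c_i$, $i\ge2$, is $\lesssim(\langle t\rangle/\langle t+t_1\rangle)^{d/2}$. What remains is $g_{t_1}*g_t*g_{t_2}$. For $p=0$, what remains is $\|g_{t_1}\|_1$. ∎

### 4.2. Properties of the operator $\mathcal L$

Let $\mathcal L(\xi,\gamma)=i\xi\cdot\omega-A+\gamma\Pi A$, so that $\mathcal L_k=\mathcal L(vk,\hat K(k))$. This is a bounded perturbation of $-A$. It therefore has compact resolvent and generates an analytic semigroup. Its eigenvalues in $\{\operatorname{Re}z\ge-1\}$ are bounded, locally uniformly in the parameters, and analytic perturbation theory [20] applies to them. Write $\mathsf h\varphi=((\varphi,h_j))_j\in\mathbb C^d$ and $\mathcal J\varphi(\omega)=\varphi(-\omega)$.

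**Lemma 4.3 (Slow modes).**

(i) *For $\gamma\in[-1,1]$, the spectrum of $\mathcal L(0,\gamma)$ lies in $(-\infty,0]$. The eigenvalue $0$ is semisimple. Its eigenspace consists of the constants if $\gamma<1$, and is spanned by the $\psi_j$ if $\gamma=1$.*

(ii) *For $(\xi,\gamma)$ near $(0,1)$, let $\mathsf P$ be the spectral projector of the $d$ eigenvalues near $0$. Define*
$$Ef=\mathsf P\sum_jf_j\psi_j\quad(f\in\mathbb C^d),\qquad \tilde E=(\mathsf hE)^{-1}\mathsf h\mathsf P,\qquad\Lambda=\tilde E\mathcal LE .$$
*Then $\tilde EE=\mathrm{Id}$ and $E\tilde E=\mathsf P$. The change $\xi\to-\xi$ turns $(E,\tilde E,\Lambda)$ into $(\mathcal JE,\tilde E\mathcal J,\Lambda)$, and*
$$\Lambda_{ji}=-\big((\xi\cdot\omega)\psi_i,A^{-1}((\xi\cdot\omega)h_j)\big)-(1-\gamma)(A\psi_i,h_j)+O\big((|\xi|^2+|1-\gamma|)^2\big). \tag{4.3}$$
*In particular, for $\mathcal L_k$ we have $\Lambda=-\mathcal D(k)^T+O(|k|^4)$.*

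*Proof.* (i) An eigenfunction with eigenvalue $z$ satisfies
$$z(A\varphi,\varphi)=-((\mathrm{Id}-\gamma\Pi)A\varphi,A\varphi)\le0.$$
The kernel is read from $(\mathrm{Id}-\gamma\Pi)A\varphi=0$. The range is orthogonal to $1$, and for $\gamma=1$ to all the $h_j$. Hence it meets the kernel only at $0$.

(ii) The first identities follow from the definitions. The symmetry follows from $\mathcal J\mathcal L(\xi,\gamma)\mathcal J=\mathcal L(-\xi,\gamma)$, since $h_j$ and $\psi_j$ are even. As $\mathsf h\mathcal L(0,1)=0$,
$$\Lambda=(\mathsf hE)^{-1}\mathsf h\big(i\xi\cdot\omega-(1-\gamma)\Pi A\big)E .$$
The term of $E$ which is linear in $\xi$ is odd in $\omega$, and $\mathcal L(0,1)=-A$ on odd functions. Since $\mathcal LE=E\Lambda$ and $\Lambda$ is even in $\xi$, the $j$-th column of this term is $iA^{-1}((\xi\cdot\omega)\psi_j)$. Substitution gives (4.3). ∎

Choose even cutoffs $\zeta,\zeta_1$ supported in a small ball, with $\zeta=1$ near $k=0$ and $\zeta_1=1$ on the support of $\zeta$. From now on, $E$, $\tilde E$ and $G_t$ denote the Fourier multipliers with symbols $\zeta_1E$, $\zeta_1\tilde E$ and $\zeta e^{t\Lambda}$. The first two have Schwartz kernels, which are smooth in $\omega$ by ellipticity. Set
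$$S_t^{\rm s}=EG_t\tilde E,\qquad S_t^{\rm f}=S_t-S_t^{\rm s}.$$

**Lemma 4.4 (The linearized semigroup).** *For all $j$ and $r$, the kernel of $G_t$ satisfies*
$$|\nabla^jG_t(x)|\lesssim\langle t\rangle^{-(d+j)/2}(1+|x|/\langle t\rangle^{1/2})^{-r}. \tag{4.4}$$
*For some $c>0$, the families $S_t$, $S^{\rm s}_t$ and $e^{ct}S^{\rm f}_t$ are of class $0$, without logarithmic factors. Moreover, $\mathcal V'_t(\varphi):=2\int_0^t\langle M,|\nabla_\omega S_{t'}\varphi|^2\rangle dt'$ satisfies*
$$\big|\mathcal V_t'(\varphi)^{1/2}-\mathcal V_t(\varphi)^{1/2}\big|\lesssim\|\varphi\|_{H^2(Z)}\quad\text{uniformly in }t. \tag{4.5}$$

*Proof.* By (S) and homogeneity, $|e^{-t\mathcal D(k)}|\lesssim e^{-ct|k|^2}$. By Lemma 4.3 and Duhamel's formula, $|\nabla_k^je^{t\Lambda}|\lesssim\langle t\rangle^{j/2}e^{-ct|k|^2}$ for small $k$. This gives (4.4) and the claim on $S_t^{\rm s}$.

The symbol of $S^{\rm f}_t$ is
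$$(1-\zeta)e^{t\mathcal L_k}+\zeta\,e^{t(\mathcal L_k-\mathsf P)}(\mathrm{Id}-\mathsf P).$$
On the supports of the respective cutoffs, both generators have their spectrum in the open left half-plane. So both semigroups decay exponentially in $L^2(M)$, locally uniformly in $k$.

For large $k$ we use a modified energy in the manner of [21]. Let $\partial_t\varphi=(i\xi\cdot\omega-A)\varphi$ with $|\xi|\ge1$. Put
$$q=\xi\cdot\omega/|\xi|,\qquad a=(\varphi,1),\qquad \mathcal I=|\xi|^{-1}\operatorname{Im}\big(\bar a\,(\varphi,q)\big).$$
Then $\frac d{dt}\|\varphi\|^2\le-c\|\varphi-a\|^2$, while
$$\frac{d\mathcal I}{dt}=-|(\varphi,q)|^2+\operatorname{Re}\big(\bar a(\varphi,q^2)\big)-|\xi|^{-1}\operatorname{Im}\big(\bar a(\varphi,Aq)\big)\ge c|a|^2-C\|\varphi-a\|^2 .$$
For small $\varepsilon$, the energy $\|\varphi\|^2-\varepsilon\mathcal I$ thus decays exponentially, uniformly in $\xi$. As $\hat K(k)\Pi A\to0$ in norm, $e^{t\mathcal L_k}$ also decays uniformly for large $k$.

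In Fourier variables, the norm of $H^{2j}(Z)$ corresponds to $\|(A+1+|k|^2)^j\hat\varphi(k)\|$. On these spaces, $\mathcal L_k+A$ has norm $O(1+|k|)$. So for a large constant $\lambda$, an equivalent norm is $\|(\lambda(1+|k|^2)-\mathcal L_k)^j\hat\varphi(k)\|$, uniformly in $k$. Both semigroups commute with $\mathcal L_k$, so they decay in this norm too.

The $k$-derivatives of the generators are uniformly bounded in the same norm. By Duhamel's formula, all $k$-derivatives of the symbol of $S_t^{\rm f}$ are then $O(e^{-ct})$. Hence all iterated commutators of $S_t^{\rm f}$ with $x$ are $O(e^{-ct})$ on $H^{2j}(Z)$, and on every $H^s(Z)$ by interpolation. This yields $S_t^{\rm f}(a;b)\lesssim e^{-ct}(1+|a-b|)^{-r}$, which proves the second claim after decreasing $c$.

Finally, $\mathcal V_t$ is obtained from $\mathcal V_t'$ by replacing $e^{t'\mathcal L_k}\hat\varphi$ with $\sum_j(e^{-t'\mathcal D^T}\mathsf h\hat\varphi)_j\psi_j$. By the bounds above, the difference has $H^1(\mathbb S)$ norm
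$$\lesssim\big(e^{-ct'}+|k|e^{-ct'|k|^2}\big)\|(A+1+|k|^2)\hat\varphi(k)\|.$$
The prefactor is bounded in $L^2(dt')$ uniformly in $k$, and (4.5) follows. ∎

### 4.3. Expansion of the generator and bounds on the cumulants

Set
$$\delta=n^{-1/3},\qquad\eta_t=(\mu_t-M)/\delta .$$
With this normalization, both the nonlinearity and the noise are perturbations of the linearized flow.

Let $\mathcal P$ be the algebra of polynomials $F(\eta)=\sum_p\langle\eta^{\otimes p},\Phi_p\rangle$ with symmetric kernels $\Phi_p\in\mathcal S_p$. Let $DF(z)$ and $D^2F(z,z')$ be the functional derivatives, and let $\operatorname{Tr}\Phi(z)=\nabla_\omega\cdot\nabla_{\omega'}\Phi(z,z')|_{z'=z}$.

Suppose that the kernels are supported in a ball which embeds in the torus. Itô's formula gives $dF(\eta_t)=\mathcal G^\delta F(\eta_t)\,dt+d\mathcal M_t$, where $\mathcal M$ is a continuous martingale and, with $\mu=M+\delta\eta$,
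$$\begin{aligned}\mathcal G^\delta F&=\delta^{-1}\big\langle\mu,(v\omega\cdot\nabla_x+\Delta_\omega+b[\mu]\cdot\nabla_\omega)DF\big\rangle+\delta\langle\mu,\operatorname{Tr}D^2F\rangle,\\ d[\mathcal M]_t&=2\delta\,\langle\mu_t,|\nabla_\omega DF|^2\rangle\,dt.\end{aligned} \tag{4.6}$$
Here we used $(n\delta^2)^{-1}=\delta$.

Expand $b[M+\delta\eta]=\sum_{j\ge0}\delta^jb_j[\eta]$. Each $b_j[\eta]$ is a homogeneous polynomial of degree $j$ in $Q[\eta](x)$, with smooth coefficients in $\omega$. Since $M$ is stationary, the Taylor series of $\mathcal G^\delta$ is $\mathcal G=\sum_{w\ge0}\delta^w\mathcal G_w$, where $\mathcal G_0F=\langle\eta,\mathcal LDF\rangle$ and, for $w\ge1$,
$$\mathcal G_wF=\langle M,b_{w+1}\cdot\nabla_\omega DF\rangle+\langle\eta,b_w\cdot\nabla_\omega DF\rangle+\mathbf 1_{w=1}\langle M,\operatorname{Tr}D^2F\rangle+\mathbf 1_{w=2}\langle\eta,\operatorname{Tr}D^2F\rangle. \tag{4.7}$$

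In the rest of this subsection we work on the whole space, and **$\delta$ is a formal variable**. The operator $\mathcal G_0$ generates the semigroup $S_t^{\otimes p}$ on kernels. The equation $\partial_tP_t=\mathcal GP_t$, $P_0=\mathrm{Id}$, is triangular, so Duhamel's formula gives a unique solution on $\mathcal P[[\delta]]$. By uniqueness, $P_{t+t'}=P_{t'}P_t$ and $\partial_tP_t=P_t\mathcal G$. Also $P_t$ commutes with translations, and with the orthogonal maps $(x,\omega)\mapsto(Ox,O\omega)$ such that $Oe_d=\pm e_d$.

Define $W_t(\varphi)$ by $P_te^{\langle\eta,\varphi\rangle}=e^{W_t(\varphi)}$, as formal series in $\delta$ and $\varphi$. Equivalently,
$$\partial_tW=\mathcal GW+\delta\langle M+\delta\eta,|\nabla_\omega DW|^2\rangle,\qquad W_0=\langle\eta,\varphi\rangle. \tag{4.8}$$
Solving order by order gives
$$W_t(\varphi)=\langle\eta,S_t\varphi\rangle+\sum_{w\ge1}\delta^w\sum_{m\ge1,\,p\ge0}\big\langle\eta^{\otimes p},W_t^{w,m,p}\varphi^{\otimes m}\big\rangle .$$
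Each inner sum is finite. The *cumulants* $W_t^{w,m,p}$ are $(m,p)$-operators, which we take symmetric in both groups of variables. They are *even*, meaning that they commute with $(x,\omega)\mapsto(-x,-\omega)$. We regard $S_t$ as the cumulant of order $0$.

The terms with $m=1$ form the series
$$U_t(\varphi):=P_t\langle\eta,\varphi\rangle=\sum_{w\ge0}\delta^wU_t^w(\varphi).$$

**Theorem 4.5 (Logarithmic growth at every order).** *Each family $(W^{w,m,p}_t)_{t\ge0}$ is of class $w$.*

We need three lemmas. The first relates consecutive time scales.

**Lemma 4.6 (Doubling of time).** *For $t\le2$, the cumulant $W_t=W_t^{w,m,p}$ satisfies the bounds of class $w$. For $w\ge1$ and all $t$,*
$$W_{2t}=S_t^{\otimes p}W_t+W_tS_t^{\otimes m}+R_t. \tag{4.9}$$
*Here $R_t$ is a finite linear combination, with coefficients independent of $t$, of connected compositions of cumulants at time $t$. In each composition the orders are smaller than $w$ and add up to $w$.*

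*Proof.* Each of the four operations in (4.7) has finite range and loses at most one derivative in each variable. For $\operatorname{Tr}$, this uses that restriction to the diagonal maps $H^s\otimes H^s$ to $H^s$ when $2s>\dim Z$. In local Fourier series, this fact follows from the Cauchy–Schwarz inequality and
$$\sum_j(1+|j|)^{-2s}(1+|k-j|)^{-2s}\lesssim(1+|k|)^{-2s}.$$
The first claim now follows by induction from Duhamel's formula for (4.8) and Lemma 4.1.

For the second claim, write $e^{W_{2t}(\varphi)}=P_te^{W_t(\varphi)}$ and expand the exponential on the right. Each term is a polynomial in $\eta$ whose kernel comes from a tensor product of cumulants. By the definition of $W$, the operator $P_t$ acts on a kernel by partitioning its variables in all possible ways and applying a cumulant to each block. We obtain a sum over bipartite graphs. By the exponential formula, its logarithm is the sum over connected graphs.

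A vertex of order $0$ is a copy of $S_t$, so it is a leaf. Hence there are finitely many connected graphs of total order $w$. Those with a single vertex of positive order give the first two terms of (4.9), according to the layer containing that vertex. The others give $R_t$. ∎

Iterating (4.9) up to time $T$ produces about $T/t$ copies of $R_t$. For $m\ge2$, the gain in Lemma 4.2 will compensate for this. For $m=1$ a cancellation is needed.

For a $(1,p)$-operator $R$, define its *local part* by
$$z(R)^i_{j_1\dots j_p}=\big\langle Mh_{j_1}\otimes\dots\otimes Mh_{j_p},\,R(K\psi_i)\big\rangle .$$
By translation invariance, $K(x)\psi_i(\omega)$ may be replaced by any $\varphi\in\mathcal S_1$ with $\int\varphi\,dx=\psi_i$. At $k=0$ we have $\mathcal L_0\psi_i=0$ and $\mathsf h\mathcal L_0=0$. Therefore
$$z(S_t^{\otimes p}R)=z(R)=z(RS_t). \tag{4.10}$$

**Lemma 4.7 (Gain of two derivatives).** *Let $(R_t)$ be an even $(1,p)$-family of class $w$ with $z(R_t)=0$. Then $S_{t_2}^{\otimes p}R_tS_{t_1}$ satisfies the bounds of class $w$ at scale $t+t_1+t_2$, with the additional factor*
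$$\langle t\rangle/\langle t+t_2\rangle+e^{-ct_1}.$$

*Proof.* By Lemma 4.2 we may assume $t_2\ge t$. By Lemmas 4.2 and 4.4, the terms containing a factor $S^{\rm f}$ carry the factor $e^{-ct_1}+e^{-ct_2}$, which is sufficient. Since $S^{\rm s}=E\tilde ES^{\rm s}$, the remaining term is
$$\big[E^{\otimes p}\,G_{t_2}^{\otimes p}\,\tilde R\,\tilde E\big]\,S^{\rm s}_{t_1},\qquad\tilde R=\tilde E^{\otimes p}R_tE .$$

If $p=0$, then $\tilde Rf=\sum_iz(R_t)^i\int f_i=0$. If $p\ge1$, then
$$\tilde Rf(x_1,\dots,x_p)=\int\varrho(x_1-x,\dots,x_p-x)f(x)\,dx,$$
where $\varrho$ is the image of the kernel of $E$ under $\tilde E^{\otimes p}R_t$. By (4.2), for every $r$,
$$\int|\varrho(y)|\,(1+|y|/\langle t\rangle^{1/2})^r\,dy\preceq1 .$$
We have $\int\varrho=z(R_t)=0$. By Lemma 4.3(ii), $\varrho$ is even, so its first moments vanish as well.

The kernel of $G_{t_2}^{\otimes p}\tilde R$ is $\int\bigotimes_jG_{t_2}(x_j-y_j)\,\varrho(y)\,dy$. Expand the tensor product at $y=0$ by Taylor's formula. Only the second-order remainder contributes. By (4.4) and $t\le t_2$, the kernel is, for every $r$,
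$$\preceq\frac{\langle t\rangle}{\langle t_2\rangle}\prod_{j=1}^p\langle t_2\rangle^{-d/2}\big(1+|x_j|/\langle t_2\rangle^{1/2}\big)^{-r}.$$
So the operator in brackets satisfies (4.1) at scale $t_2$ with the factor $\langle t\rangle/\langle t_2\rangle$. We compose with $S^{\rm s}_{t_1}$ by Lemma 4.2. ∎

The next lemma uses the full rotational symmetry, which the state $M$ breaks.

**Lemma 4.8 (Ward identity).** *Let $w\ge1$. If the cumulants of order $w-1$ are of class $w-1$, then $|z(W_t^{w,1,p})|\preceq1$.*

*Proof.* Let
$$Y=\omega_\alpha\partial_{\omega_d}-\omega_d\partial_{\omega_\alpha}+x_\alpha\partial_{x_d}-x_d\partial_{x_\alpha}.$$
This field generates a simultaneous rotation of $x$ and $\omega$, and $YM=Mh_\alpha$. On $\mathcal P[[\delta]]$ define
$$\mathcal YF=\langle Y(M+\delta\eta),DF\rangle=\langle Mh_\alpha,DF\rangle+\delta\langle Y\eta,DF\rangle .$$

Take $\eta\in C_c^\infty$ and $\delta$ real and small. Since $K$ is radial, the generator (4.6), written in terms of $\mu$, commutes with rotations. Differentiating in the angle gives $\mathcal Y\mathcal G^\delta F(\eta)=\mathcal G^\delta\mathcal YF(\eta)$. Comparing Taylor coefficients in $\delta$ gives $\mathcal Y\mathcal G=\mathcal G\mathcal Y$. By uniqueness, $\mathcal YP_t=P_t\mathcal Y$. Applied to $\langle\eta,\varphi\rangle$, this reads at order $w$
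$$\langle Mh_\alpha,DU_t^w(\varphi)\rangle=-\langle Y\eta,DU_t^{w-1}(\varphi)\rangle-U_t^{w-1}(Y\varphi). \tag{4.11}$$

For $y\in\mathbb R^d$, let $\eta_y=M\sum_jy_jh_j$ and $\mathcal Z^i(y)=U_t^w(K\psi_i)(\eta_y)$. This is a polynomial of bounded degree, whose coefficient tensors are the $z(W_t^{w,1,p})^i$. So it suffices to bound it for $|y|\le1$.

Take $\eta=\eta_y$ and $\varphi=K\psi_i$ in (4.11). The left side is $\partial_{y_\alpha}\mathcal Z^i$. On the right side, $Y\eta_y$ is a smooth function of $\omega$ alone, and $Y\varphi=K\,Y\psi_i$. By (4.2) at order $w-1$, we get $|\partial_{y_\alpha}\mathcal Z^i|\preceq1$.

It remains to see that $\mathcal Z^i(y_0,0,\dots,0)=0$. For $i=\alpha$, the reflection of the $\alpha$-th coordinate of $x$ and $\omega$ fixes $y_0M$ and changes the sign of $K\psi_\alpha$, which gives the claim. For $i=0$ we use conservation of mass. Since $K$ does not depend on $\omega$, the identity $\partial_tP_t=P_t\mathcal G$ gives $\partial_tU_t(K)=U_t(v\omega\cdot\nabla K)$. At $\eta_y$ this vanishes, by translation invariance and $\int\nabla K=0$. As $U_0^w=0$, we obtain $\mathcal Z^0=0$. ∎

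*Proof of Theorem 4.5.* We argue by induction on $w$, the order $0$ being Lemma 4.4. By Lemma 4.1, the family $R_t$ in (4.9) is of class $w$.

Let $T=2^qt_0$ with $t_0\in[1,2)$ and $q\ge1$. Iterating (4.9) expresses $W_T=W_T^{w,m,p}$ as the total of $q+1$ sums of the form
$$\sum_{i=0}^{I-1}S_{(I-1-i)\Delta}^{\otimes p}\,R\,S_{i\Delta}^{\otimes m},\qquad I\Delta=T. \tag{4.12}$$
Here $(R,\Delta)$ is either $(W_{t_0},t_0)$, or $(R_t,2t)$ with $t=2^jt_0$ and $0\le j<q$.

Suppose $m\ge2$. By Lemma 4.2, the $i$-th term satisfies the bounds at scale $T$ with the factor $(1+i)^{-d/2}\le(1+i)^{-1}$. The sums over $i$ and $j$ cost two logarithms.

Suppose $m=1$. We first remove the local part. Define
$$W^{\rm loc}_t\varphi=S_t^{\otimes p}\sum_{i,j_1,\dots,j_p}z(W_t)^i_{j_1\dots j_p}\int(\varphi(x,\cdot),h_i)\prod_{l=1}^pK(x_l-x)\psi_{j_l}(\omega^l)\,dx .$$
This family is even, and $z(W_t^{\rm loc})=z(W_t)$. It is of class $0$ by Lemmas 4.8 and 4.2.

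So $W_t'=W_t-W_t^{\rm loc}$ has zero local part and satisfies (4.9) with an even remainder $R_t'$ of class $w$. By (4.10),
$$z(R_t')=z(W'_{2t})-2z(W'_t)=0 .$$
Apply (4.12) to $W'$. By Lemma 4.7, the $i$-th term carries the factor $(I-i)^{-1}+e^{-ci}$. Again the sums cost two logarithms. ∎

### 4.4. Return to the particle system

Now $\delta=n^{-1/3}$ is a number, and (3.3) holds. Fix
$$s_0=26d,\qquad J=\lceil2\beta d+4\beta+4\rceil,\qquad r_n=n^{3\beta/4}.$$
For $a\in\mathbb Z^d$, define the local norm and the stopping time
$$\|\eta\|_a=\sup\{|\langle\eta,\theta_a\phi\rangle|:\|\phi\|_{H^{s_0}}\le1\},\qquad\tau_a=\inf\Big\{t:\max_{|b-a|\le3r_n}\|\eta_t\|_b\ge1\Big\}.$$
Put $\tau=\tau_0$. Let $\chi(x)$ be a cutoff at scale $r_n$, equal to $1$ for $|x|\le r_n$ and to $0$ for $|x|\ge2r_n$.

Call $\varphi$ *admissible* if it is supported in $\{|x|\le2n^{\beta/2}\}$ and
$$\sup_a\|\theta_a\varphi\|_{H^{s_0+w}}\lesssim n^{w/12}\qquad(0\le w\le J+2).$$
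For such $\varphi$, define the truncated functional
$$V_t(\eta)=\sum_{w=0}^J\delta^w\,U_t^w(\varphi)(\chi\eta).$$
Then $V_0(\eta)=\langle\eta,\varphi\rangle$. Since $r_n\ll L$, formula (4.6) applies to $V_t$.

Suppose that $\|\eta\|_a\le1$ for $|a|\le3r_n$. Theorem 4.5 and (4.1) give, for $s\in\{s_0,s_0+1\}$,
$$\begin{aligned}\|\theta_cS_t\varphi\|_{H^s}&\lesssim\sum_ag_t(c-a)\|\theta_a\varphi\|_{H^s},\\ \|\theta_c(DV_t(\eta)-\chi S_t\varphi)\|_{H^s}&\preceq\sum_{w=1}^J\delta^w\sum_ag_t(c-a)\|\theta_a\varphi\|_{H^{s+w}}.\end{aligned} \tag{4.13}$$
For general $\eta$, the second bound holds with the extra factor $(1+\max_{|a|\le3r_n}\|\eta\|_a)^C$.

**Lemma 4.9 (Approximate martingale).** *Let $\varphi$ be admissible and $t\le n^\beta$. Let $\mathcal M$ be the martingale part of $t'\mapsto V_{t-t'}(\eta_{t'})$, stopped at $t\wedge\tau$. On the event $\{\tau\ge t\}$,*
$$\langle\eta_t,\varphi\rangle=V_t(\eta_0)+\mathcal M_t+O(n^{-1}).$$

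*Proof.* It suffices to show that $|(\mathcal G^\delta-\partial_t)V_t(\eta)|\lesssim n^{-\beta-1}$ whenever $t\le n^\beta$ and $\|\eta\|_a\le1$ for $|a|\le3r_n$.

For $F\in\mathcal P$, put $|F|_s=\sum_{p,b}\|\theta_b\Phi_p\|_{H_p^s}$. For bounded degree we have $|\mathcal G_jF|_{s_0}\lesssim|F|_{s_0+2}$. If the kernels of $F$ are supported in $\{|x|\le2r_n+2\}$, then $|F(\eta)|\le|F|_{s_0}$. By (4.2),
$$|U_t^w(\varphi)|_{s_0+2}\preceq n^{\beta d/2+(w+2)/12}.$$
There are three errors to estimate.

*Taylor remainder.* On the support of $\chi$, the function $Q[\eta]$ is bounded with all its derivatives. Replacing $\mathcal G^\delta$ by $\sum_{j\le J}\delta^j\mathcal G_j$ therefore costs $O(\delta^{J+1}|V_t|_{s_0+1})$.

*Cutoff.* If $\theta_a\varphi\ne0$ and some $|b_j|\ge r_n/2$, then $\varpi_t(a,b)\gtrsim n^{\beta/4}$. By (4.2), such cells $b$ contribute less than any power of $1/n$ to $|U_t^w|_{s_0+2}$. The same holds for $|\partial_tU^w_t|_{s_0}$, because $\partial_tU_t^w=\sum_j\mathcal G_jU_t^{w-j}$ and the $\mathcal G_j$ have finite range. So $\chi$ may be removed when estimating $|(\sum_{j\le J}\delta^j\mathcal G_j-\partial_t)V_t|_{s_0}$.

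*Truncation.* Without $\chi$, all terms of order at most $J$ cancel. There remain the terms $\delta^{j+w}\mathcal G_jU_t^w$ with $j,w\le J<j+w$.

Each of the three errors is $\preceq\delta^{J+1}n^{\beta d/2+(J+2)/12}\le n^{-\beta-7/6}$. ∎

We shall use two standard tail bounds [22, 23]:

- A continuous martingale starting from $0$, with bracket at most $\mathsf v$, exceeds $x$ in absolute value with probability at most $2e^{-x^2/2\mathsf v}$.
- For a sum of independent centred variables bounded by $\mathsf m$, with total variance at most $\mathsf v$, this probability is at most $2e^{-x^2/(2\mathsf v+\mathsf mx)}$.

**Proposition 4.10 (Persistence of the ordered state).** *We have $\mathbb P(\tau\le n^\beta)\le e^{-n^c}$.*

*Proof.* **Step 1.** We claim that, for each $a$ and each $t\le n^\beta$,
$$\mathbb P\big(\|\eta_t\|_a>\tfrac12,\ \tau_a\ge t\big)\le e^{-n^c}. \tag{4.14}$$
By translation invariance, take $a=0$. Let $(\phi_j)$ be a real orthonormal eigenbasis of $1-\Delta$ on $(\mathbb R/4\mathbb Z)^d\times\mathbb S$, with eigenvalues $\lambda_j^2$. Then $\|\phi_j\|_\infty\lesssim\lambda_j^d$ and $\#\{j:\lambda_j\le\lambda\}\lesssim\lambda^{2d}$. With $\varphi_j=\lambda_j^{-s_0}\theta_0\phi_j$, we have
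$$\|\eta\|_0^2\lesssim\sum_j\langle\eta,\varphi_j\rangle^2 .$$

Let $\lambda_j\le n^{1/(48d)}$. Then $\varphi_j$ is admissible, and we bound the terms of Lemma 4.9.

- Before $\tau$, the unit cubes which meet the support of $\chi$ have bounded $\mu$-mass. By (4.6) and (4.13), $[\mathcal M]_t\preceq\delta\int_0^t\langle t'\rangle^{-d/2}dt'\preceq\delta$.
- If $\tau>0$, then $|V_t(\eta_0)-\langle\eta_0,\chi S_t\varphi_j\rangle|\preceq n^{-1/4}$ by (4.2). If $t=0$, this difference vanishes.
- The variable $\langle\eta_0,\chi S_t\varphi_j\rangle$ is a sum of independent centred terms of size $O(\delta^2)$, with total variance $O(\delta)$.

We apply the two tail bounds. On $\{\tau\ge t\}$, outside an event of probability $e^{-n^c}$, we get $|\langle\eta_t,\varphi_j\rangle|\le n^{-1/24}$ for all these $j$. They contribute $O(n^{-1/24})$ to $\|\eta_t\|_0^2$.

The constant eigenfunction is among them, so $\langle\mu_t,\theta_0\rangle\lesssim1$. For the other $j$, this gives $|\langle\eta_t,\varphi_j\rangle|\lesssim\delta^{-1}\lambda_j^{d-s_0}$. They contribute $O(\delta^{-2}n^{(4d-2s_0)/(48d)})=O(n^{-1/3})$. This proves (4.14).

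**Step 2.** Let $h=n^{-2}$, and suppose that $\|\eta_t\|_b\le\frac12$ for $|b-a|\le r_n$. Since the speed is $v$, only $O(n)$ particles can visit the support of $\theta_a$ during $[t,t+h]$. Outside an event of conditional probability $e^{-cn}$, each of them moves by at most $n^{-1/2}$ in $Z$. Then $\|\eta_{t'}-\eta_t\|_a\lesssim\delta^{-1}n^{-1/2}$, and so $\|\eta_{t'}\|_a<1$, for all $t'\in[t,t+h]$.

**Step 3.** Let $I=\lceil n^\beta/h\rceil$. Discard the exceptional events of Steps 1 and 2 for all $t=ih$ with $0\le i<I$ and all $|a|\le4r_n(I+1)$. Their number is polynomial in $n$ and does not depend on $L$. On the remaining event, we claim that for $0\le i\le I$,
$$\|\eta_t\|_a<1\qquad\text{for }t\le ih,\quad|a|\le4r_n(I+1-i).$$
For $i=0$ this is Step 1. If it holds for $i$, then $\tau_a\ge ih$ on the ball whose radius is smaller by $3r_n$. On that ball $\|\eta_{ih}\|_a\le\frac12$ by Step 1, and Step 2 gives the claim for $i+1$. The case $i=I$ shows that $\tau>n^\beta$. ∎

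### 4.5. Gaussian approximation: proof of Theorem 3.2

Take $s=s_0+J+2$, so that $\varphi$ is admissible.

At times $t\le n^\beta$, the particles in $\{|x|\le4r_n\}$ started within distance $4r_n+vn^\beta$ of the origin. So each moment of their number is bounded by a power of $n$, uniformly in $L$. By Proposition 4.10 and Hölder's inequality, the event $\{\tau\le n^\beta\}$ contributes less than any power of $1/n$ to all expectations below. In particular, Lemma 4.9 gives
$$\|\langle\eta_t,\varphi\rangle-V_t(\eta_0)-\mathcal M_t\|_{L^2(\mathbb P)}\lesssim n^{-1}. \tag{4.15}$$

Let $\Theta_t(c)=\sum_{a:\,\theta_a\varphi\ne0}g_t(c-a)$. By Young's inequality and $d\ge2$,
$$\|\Theta_t\|_2^2\lesssim\min\big(\ell^d,\ \ell^{2d}\langle t\rangle^{-d/2}\big),\qquad\int_0^t\|\Theta_{t'}\|_2^2\,dt'\preceq\ell^{d+2}. \tag{4.16}$$

*The initial term.* We use the Efron–Stein inequality [23]: a function $F$ of independent variables satisfies $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$ whenever $F_i$ does not depend on the $i$-th variable.

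Take $F=V_t(\eta_0)$ and $F_i=V_t(\eta^{(i)})$, where $\eta^{(i)}$ is $\eta_0$ without the Dirac mass of particle $i$. That mass has weight $(n\delta)^{-1}$. The quantity $\max_{|a|\le3r_n}\|\eta^{(i)}\|_a$ has bounded moments and is independent of particle $i$. By (4.13) and the mean value theorem,
$$\operatorname{Var}V_t(\eta_0)\lesssim N(n\delta)^{-2}L^{-d}\|\Theta_t\|_2^2\lesssim\delta\ell^d. \tag{4.17}$$

*The martingale.* We use (4.13) with $s=s_0+1$ and the algebra property of $H^{s_0}$. Before time $\tau$,
$$\big|\langle M+\delta\eta,|\nabla_\omega DV_{t'}|^2\rangle-\langle M,|\nabla_\omega S_{t'}\varphi|^2\rangle\big|\preceq\delta\|\Theta_{t'}\|_2^2+n^{-\beta-1}.$$
The last term accounts for the cutoff $\chi$. By (4.6) and (4.16),
$$\mathbb E\big|\delta^{-1}[\mathcal M]_t-\mathcal V_t'(\varphi)\big|\preceq\delta\ell^{d+2}.$$

By the Dambis–Dubins–Schwarz theorem [22], $\delta^{-1/2}\mathcal M_t=B(\delta^{-1}[\mathcal M]_t)$. Here $B$ is a Brownian motion on an enlarged filtered space, for which $\delta^{-1}[\mathcal M]_t$ is a bounded stopping time. Hence
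$$\mathbb E\big|\delta^{-1/2}\mathcal M_t-B(\mathcal V_t')\big|^2=\mathbb E\big|\delta^{-1}[\mathcal M]_t-\mathcal V_t'\big|\lesssim n^{-2/7}\ell^{d+2}. \tag{4.18}$$

The random variable in the theorem is $\delta^{-1/2}(\langle\eta_t,\varphi\rangle-\mathbb E\langle\eta_t,\varphi\rangle)$. By (4.15), (4.17) and (4.18), its $L^2$ distance to $B(\mathcal V'_t)$ is $\lesssim\ell^{d/2}+n^{-1/7}\ell^{d/2+1}$. By (4.5), replacing $\mathcal V_t'$ with $\mathcal V_t$ costs $O(\ell^{d/2})$ in the distance $d_2$. ∎

### 4.6. Fluctuations of the density and of the mean direction

*Proof of Corollary 3.3.* The mean is given by translation invariance. Since $\mathcal D$ is homogeneous of degree two, $\mathcal V_t(g(\cdot/\ell))=\ell^{d+2}I_g(t/\ell^2)$. Standard deviations differ by at most the distance $d_2$, so Theorem 3.2 gives (3.4).

We next show that the density is coupled to the direction. The function $A^{-1}\omega_j$ is odd in $\omega_j$ and even in the other coordinates. By the maximum principle it is positive on the hemisphere $\{\omega_j>0\}$. Hence (3.1) gives
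$$\mathcal D_{0\alpha}(k)=v^2\kappa\,k_\alpha k_d\big[(A^{-1}\omega_d,\omega_d\omega_\alpha^2)+(A^{-1}\omega_\alpha,\omega_\alpha\omega_d^2)\big],$$
where the bracket is positive and independent of $\alpha$.

Let $|k|=1$ and $\mathsf b=(0,\mathcal D_{01},\dots,\mathcal D_{0,d-1})$, so that $|\mathsf b|\asymp|k_d||k_\perp|$. Duhamel's formula gives
$$(e^{-T\mathcal D})_{0\alpha}=-\int_0^Te^{-t'\mathcal D_{00}}\big(\mathsf b\,e^{-(T-t')\mathcal D}\big)_\alpha\,dt' .$$
Since $\mathcal D_{00}\ge c$, this is $O(|\mathsf b|e^{-cT})$. For small $T$ it equals $-T\mathsf b_\alpha+O(T^2|\mathsf b|)$. By homogeneity, this proves (3.5) and $I_g(T)>0$.

For every $j$ we have
$$\Sigma_T^j\lesssim\min(T,|k|^{-2}),\qquad0\le\Sigma_\infty^j-\Sigma_T^j\lesssim|k|^{-2}e^{-cT|k|^2}. \tag{4.19}$$
So $I_g$ is bounded if $d\ge3$. If $d=2$, then
$$I_g(T)=(2\pi)^{-2}\int_{T^{-1/2}<|k|<1}\Sigma^0_\infty\,dk+O(1)=c_0\log T+O(1).$$

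Finally, let $g$ be the indicator of the cube. Apply Theorem 3.2 to $\varphi=K*g(\cdot/\ell)$. The difference $f=g(\cdot/\ell)-\varphi$ is bounded and supported in $O(\ell^{d-1})$ unit cubes. By Proposition 4.10, $\|\langle\mu_t,f\rangle\|_{L^2(\mathbb P)}\lesssim\ell^{d-1}$. By (4.19), $\mathcal V_t(f)\preceq\|f\|_1^2+\|f\|_2^2\lesssim\ell^{2d-2}$. The additional error in (3.4) is thus $O(n^{1/2}\ell^{d/2-2})$. This is $O(n^{-1/2})$ when $d\le3$ and $\ell\ge n^2$. ∎

*Proof of Corollary 3.4.* The first claim follows from Proposition 4.10 and (2.2).

Let $\varphi_\alpha=(K(x-\cdot)-K)\,h_\alpha/(h_\alpha,h_\alpha)$. On $\{\tau>t\}$, (2.2) gives
$$\big(1-(u(t,x)\cdot u(t,0))^2\big)^{1/2}=\Big(\sum_\alpha\langle\mu_t,\varphi_\alpha\rangle^2\Big)^{1/2}+O(\delta^2).$$
We have $\sqrt n\,\delta^2\le1$, and $\mathbb E\langle\mu_t,\varphi_\alpha\rangle=0$ by translation invariance. Apply Theorem 3.2 with $\ell=O(1)$. Up to $O(1)$, the quantity to be computed is the square root of
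$$\sum_\alpha\mathcal V_t(\varphi_\alpha)=\frac2{(2\pi)^d}\int(1-\cos k\cdot x)\,\hat K(k)^2\sum_\alpha\Sigma_t^\alpha(k)\,dk .$$
By (4.19), this is bounded if $d\ge3$.

Let $d=2$. The region $|k|<1/|x|$ contributes $O(1)$. On its complement, replacing $\Sigma^1_t$ by $\Sigma^1_\infty$ costs $O(1)$, because $t\ge|x|^2$. The function $\Sigma^1_\infty$ is smooth and positive away from the origin, and homogeneous of degree $-2$. So the cosine term is $O(1)$ after one integration by parts, and the rest is $c_1\log|x|+O(1)$. ∎

## 5. Summary and outlook

We have derived linear fluctuating hydrodynamics, and with it giant number fluctuations, from a system of nematically aligning particles. The derivation holds on all scales polynomial in the density and is uniform in the volume. It uses no invariant measure and no entropy of the particle system. Apart from linear stability, its structural inputs are conservation of mass, the parity $(x,\omega)\mapsto(-x,-\omega)$ and rotation invariance.

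Three questions are not settled here. The first is the limit $t\to\infty$ at fixed density, where rare regions of disorder appear and the expansion no longer applies. The second is whether (S) holds for all $(\kappa,v)$. The third is the derivation of the nonlinear cross-diffusion system of [11], for data of order one, with equally few neighbours.

## Appendix A. Proof of Proposition 3.1

**A sufficient condition.** Let
$$C_\kappa=\frac{(Ah_1,h_1)^{1/2}(A^{-1}h_1,h_1)^{1/2}}{(h_1,h_1)} .$$
The families $(h_\alpha)$ and $(A^{-1}h_\alpha)$ are each orthogonal for the form $(A\cdot,\cdot)$. Bessel's inequality gives $|(\Pi A\varphi,\varphi)|\le C_\kappa(A\varphi,\varphi)$. So if $\mathcal L_k\varphi=z\varphi$, then
$$\operatorname{Re}z\,\|\varphi\|^2\le-(1-C_\kappa|\hat K(k)|)(A\varphi,\varphi).$$
Constants are not eigenfunctions when $k\ne0$. Therefore
$$k\ne0\ \text{ and }\ C_\kappa|\hat K(k)|<1\quad\Longrightarrow\quad\operatorname{spec}\mathcal L_k\subset\{\operatorname{Re}z<0\}. \tag{A.1}$$

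**Proof of (i).** By (A.1), it suffices to treat $0<|k|\le k_1$, with $k_1$ independent of $v$. Put $\xi=vk$ and $\gamma=\hat K(k)$. Then $|\xi|\le vk_1$ and $|\xi|^2\le Cv^2(1-\gamma)$. We use Lemma 4.3, which does not rely on (S).

Suppose first that $\gamma\ge1-\varepsilon$, with $\varepsilon$ and $v$ small. Only the eigenvalues of $\Lambda$ can then have nonnegative real part. At $\xi=0$, the matrix $\Lambda$ is diagonal, by the symmetries $\omega_\alpha\to-\omega_\alpha$. Also $\Lambda_{00}=0$ there, since $\mathcal L(0,\gamma)1=0$. As $\Lambda$ is analytic and even in $\xi$, (4.3) yields
$$\operatorname{Re}\Lambda_{00}\le-c|\xi|^2,\qquad\operatorname{Re}\Lambda_{\alpha\alpha}\le-c(1-\gamma),\qquad|\Lambda_{ij}|\le C|\xi|^2\quad(i\ne j).$$
Conjugate by a fixed diagonal matrix so that the Gershgorin radius of row $0$ is at most $c|\xi|^2/2$. The other radii are $O(|\xi|^2)=O(v^2(1-\gamma))$. For small $v$, all eigenvalues of $\Lambda$ thus have real part at most $-cv^2|k|^2/2$. Dividing by $|k|^2$ and letting $k\to0$ along rays gives the condition on $\mathcal D$.

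Suppose now that $\gamma\le1-\varepsilon$. Then $0$ is a simple eigenvalue of $\mathcal L(0,\gamma)$, uniformly separated from the others. The computation of Lemma 4.3, with the single mode $1$, shows that it moves to
$$-(\xi\cdot\omega,A^{-1}(\xi\cdot\omega))+O(|\xi|^4).$$
This has negative real part for small $v$.

**Proof of (ii).** Replace $h_\alpha$ by $\omega_\alpha\omega_d$ in all definitions. This conjugates $\mathcal D$ by a diagonal matrix and changes neither $\mathcal L_k$ nor $C_\kappa$. All objects then extend analytically to $\kappa=0$, and Lemma 4.3 holds uniformly for small $\kappa$.

At $\kappa=0$, the $h_\alpha$ are eigenfunctions of $A$. So $C_0=1$ and $\psi_j=h_j/(h_j,h_j)$. By (3.1), $\mathcal D(k)$ is then a positive diagonal matrix times a symmetric positive definite matrix, and its eigenvalues are positive.

By continuity and homogeneity, the condition on $\mathcal D$ holds uniformly for small $\kappa$. By Lemma 4.3, the condition on $\mathcal L_k$ then holds for $0<|k|\le k_0$, with $k_0$ independent of small $\kappa$. Finally, $\sup_{|k|\ge k_0}|\hat K|<1$ and $C_\kappa\to1$ as $\kappa\to0$. So (A.1) covers the remaining $k$. ∎
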